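\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb, amsthm, hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Stability of the tangent bundle of a flag variety and graph associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/P$ be a flag variety of a complex simple algebraic group. We determine all
polarizations for which the tangent bundle of $X$ is slope stable, in every Lie type and for
every parabolic subgroup $P$. This answers a question of Boralevi.

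Up to scaling, the real polarizations for which the tangent bundle is semistable form a curved
copy of a graph associahedron, and the stable ones form its interior. The graph is read off from
the marked Dynkin diagram of $X$; in type $A$ one obtains Stasheff's associahedron. We give the
irredundant list of inequalities defining this region and the Jordan--H\"older factors on each of
its faces. We also find the Harder--Narasimhan filtration for every other polarization. It is given
by a chain of parabolic subgroups joining $P$ to $G$, and every chain occurs
(see Theorem \ref{main}).
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a simply connected simple algebraic group over $\mathbb C$ and $T$ is a
maximal torus of $G$. We write $R\supset R^+\supset S$ for the roots, the positive roots and
the simple roots, $\omega_\alpha$ for the fundamental weight attached to $\alpha\in S$, and
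$\theta$ for the highest root. The real span of $R$ carries a scalar product $(~,~)$ invariant
under the Weyl group. We take $B\supset T$ to be the Borel subgroup whose roots are negative.

Let $P\supset B$ be a proper parabolic subgroup, and let $S_P\subset S$ be the set of simple
roots of its Levi factor. The elements of $\Sigma=S\setminus S_P$ are called \emph{marked}.
The flag variety $X=G/P$ has Picard number $r=|\Sigma|$, and its ample cone is
$$\Amp(X)=\sum_{\alpha\in\Sigma}\mathbb R_{>0}\,\omega_\alpha .$$
By a \emph{polarization} we mean any element of this cone, that is, any K\"ahler class. The
tangent bundle of $X$ is denoted by $\Theta$. Stability always means slope stability.

Ramanan \cite{Ram} and Umemura \cite{Ume} proved that irreducible homogeneous bundles are
stable. This applies to $\Theta$ when $P$ is cominuscule. For general $P$, the
K\"ahler--Einstein metric of $X$ makes $\Theta$ polystable for the anticanonical polarization, and
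$\Theta$ is in fact stable for it (see \cite[Theorem 5.4]{Bor} for the simply laced types,
\cite{AB} for the general case, and \cite{BCM} for positive characteristic). When $r\geq 2$,
this accounts for one ray of $\Amp(X)$. Boralevi asked for a description of all polarizations for
which $\Theta$ is stable (see the discussion following \cite[Theorem 5.4]{Bor}), and she found
them for the point--hyperplane incidence variety, where $r=2$. Slopes for arbitrary K\"ahler
classes on $X$ are computed in \cite{Cor}. The corresponding question for toric varieties is
studied by Hering, Nill and S\"u\ss\ in \cite{HNS}.

We answer Boralevi's question for all $G$ and $P$. To state the answer we need some more
notation.

For $\beta\in R^+$, let $\sigma(\beta)$ be the set of marked simple roots occurring in $\beta$.
For $J\subset\Sigma$, put
$$R_J=\{\beta\in R^+:\emptyset\neq\sigma(\beta)\subset J\},\qquad d_J=|R_J|,\qquad
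\kappa_J=\sum_{\beta\in R_J}\beta .$$
Let $P_J\supset P$ be the parabolic subgroup with $S_{P_J}=S_P\cup J$. The relative tangent bundle
$\Theta_J$ of $X\to G/P_J$ has rank $d_J$ and first Chern class $\kappa_J$. We abbreviate
$d=d_\Sigma=\dim X$ and $\kappa=\kappa_\Sigma=-K_X$. For $J\neq\emptyset$ and
$\lambda\in\Amp(X)$, set
$$m_J(\lambda)=\frac1{d_J}\sum_{\beta\in R_\Sigma}\frac{(\kappa_J,\beta)}{(\lambda,\beta)} .$$

Let $\Gamma$ be the graph on $\Sigma$ in which two marked roots are adjacent when the path
joining them in the Dynkin diagram passes through no other marked root. It is connected. A
\emph{tube} is a nonempty subset of $\Sigma$ inducing a connected subgraph of $\Gamma$; it is
\emph{proper} if it is not $\Sigma$. The \emph{graph associahedron} of $\Gamma$ is a simple polytope
of dimension $r-1$ with one facet for each proper tube (see \cite{CD}, \cite{Pos} and Section
\ref{prelim}). When $\Gamma$ is a path, it is Stasheff's associahedron.

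We prove the following (Theorem \ref{main}).

\begin{enumerate}
\item $\Theta$ is $\lambda$-stable if and only if $m_J(\lambda)<m_\Sigma(\lambda)$ for every
proper tube $J$. The weak inequalities characterize semistability. None of the inequalities can
be omitted.
\item An explicit real analytic diffeomorphism of $\Amp(X)/\mathbb R_{>0}$ onto an open simplex
takes the semistable polarizations onto a convex polytope, and the stable ones onto its interior.
This polytope is a graph associahedron of $\Gamma$.
\item In the relative interior of a face of codimension $k$, the bundle $\Theta$ has exactly
$k+1$ Jordan--H\"older factors. They are explicit quotients of the bundles $\Theta_J$.
\item For every polarization, each term of the Harder--Narasimhan filtration of $\Theta$ is some
$\Theta_J$. Every chain of subsets of $\Sigma$ from $\emptyset$ to $\Sigma$ occurs, and we
parametrize the polarizations which produce it.
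\end{enumerate}

Thus the instability of $\Theta$ is always caused by a fibration of $X$. Steffens \cite{Ste} proved
a statement of this kind for anticanonically polarized Fano threefolds, and Kanemitsu \cite{Kan}
showed that it fails for general Fano manifolds. By (1), on a flag variety with $r\geq3$ it is
not enough to test the contractions of extremal rays.

The proof uses three known ideas. The first is to test stability on homogeneous subbundles, as
in Rohmfeld's criterion \cite{Roh}. The second is the observation, familiar from Miyaoka's work
\cite{Miy}, that slope inequalities force subsheaves of a tangent bundle to be closed under the
Lie bracket. The third is to replace divisor classes by curve classes in order to make the walls
linear, as Greb and Toma do in \cite{GT}. The associahedron appears when the second idea is applied to
the \emph{sum} of two subbundles of the same slope. This restricts which walls can meet, and a
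compactness argument shows that all the permitted intersections take place.

Here is the plan of the paper.

Section $2$ contains the facts that we need about roots, nested sets and slopes, together with
the passage from polarizations to curve classes.

In Section $3$, we show that the subsheaves which matter are homogeneous. In Section $4$, we
identify them with relative tangent bundles and obtain the stability criterion (see Corollary
\ref{criterion}).

Section $5$ determines the faces of the polytope of semistable classes (see Proposition
\ref{polytope}). Section $6$ describes the remaining classes in terms of the polytopes of
smaller flag varieties (see Proposition \ref{strata}).

In Section $7$, we deduce the main theorem. We then give its consequences for Hermite--Einstein
metrics and for positive characteristic, and some examples.

\section{Preliminaries}\label{prelim}

A finite dimensional $P$-module $M$ gives a homogeneous bundle $G\times^PM$ on $X$, whose first
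Chern class is the sum of the weights of $M$. Lie algebras are denoted by gothic letters. The bundle
$\Theta_J$ comes from $\mathfrak p_J/\mathfrak p$, whose weights are the elements of $R_J$, each
with multiplicity one. The Lie subalgebras of $\mathfrak g$ containing $\mathfrak p$ are exactly
the $\mathfrak p_J$.

Let $E$ be the real span of the $\omega_\alpha$ with $\alpha\in\Sigma$. It is the orthogonal
complement of $S_P$, and it is identified with $\operatorname{Pic}(X)\otimes\mathbb R$. The weight
$\kappa-\kappa_J$ is the anticanonical class of $G/P_J$, so
\begin{equation}\label{fano}
\kappa-\kappa_J\in\sum_{\alpha\in\Sigma\setminus J}\mathbb Z_{>0}\,\omega_\alpha .
\end{equation}
See \cite{Jan} for these facts.

Two tubes are \emph{compatible} if one contains the other, or if their union is not a tube. In the
second case they are disjoint and no edge joins them. A \emph{nested set} is a set of pairwise
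compatible proper tubes.

\begin{lemma}\label{roots}{\ }
\begin{enumerate}
\item The sets $\sigma(\beta)$ with $\beta\in R_\Sigma$ are exactly the tubes.
\item If $J_1,\ldots,J_s$ are the connected components of $J\subset\Sigma$ in $\Gamma$, then
$\Theta_J=\Theta_{J_1}\oplus\cdots\oplus\Theta_{J_s}$.
\item If $J,K$ are tubes and $\Theta_J+\Theta_K=\Theta_M$ for some $M\subset\Sigma$, then $J$ and
$K$ are compatible.
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (1): The support of a root is a connected subdiagram of the Dynkin diagram, so its marked
vertices form a tube. Conversely, let $J$ be a tube. The union of $J$ with the paths joining its
$\Gamma$-adjacent elements is a connected subdiagram whose set of marked vertices is $J$. The sum of the
simple roots of a connected subdiagram is a root.

Proof of (2): By (1), $R_J$ is the disjoint union of the $R_{J_i}$.

Proof of (3): We have $R_J\cup R_K=R_M$. Comparing simple roots gives $M=J\cup K$. If $M$ is a tube,
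take a root $\beta$ with $\sigma(\beta)=M$. It lies in $R_J$ or in $R_K$, so $M=J$ or $M=K$.
\end{proof}

We use the following theorem of Carr and Devadoss \cite{CD} (see also \cite[Sections 7 and 8]{Pos}).

\begin{theorem}\label{CD}
For a connected graph with $r$ vertices, there is a simple convex polytope of dimension $r-1$ whose
poset of nonempty faces is opposite to the poset of nested sets.
\end{theorem}

Any polytope with this face poset is called a graph associahedron of the graph. Its vertices and
edges give the following three properties.

\begin{enumerate}
\item[(N1)] Every maximal nested set has $r-1$ elements.
\item[(N2)] A nested set with $r-2$ elements lies in exactly two maximal nested sets.
\item[(N3)] Any two maximal nested sets are joined by a sequence of maximal nested sets in which
consecutive terms share $r-2$ elements.
\end{enumerate}

We now turn to slopes. The scalar product identifies $E$ with the space of real curve classes on
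$X$. Put
$$C=\{v\in E:(\omega_\alpha,v)>0\text{ for all }\alpha\in\Sigma\}.$$
The class of an effective divisor on $X$ is a dominant weight. Hence every nonzero effective divisor
has positive degree on each $v\in C$, and $C$ is the interior of the cone of movable curves. For
$v\in C$ and a nonzero torsion free sheaf $\cF$, set
$\mu_v(\cF)=(c_1(\cF),v)/\operatorname{rk}\cF$. The sheaf $\cF$ is $v$-\emph{stable} if every subsheaf
of smaller positive rank has smaller slope, and $v$-\emph{semistable} if the weak inequalities hold.
For $\lambda\in\Amp(X)$, one defines $\lambda$-stability using the curve class $\lambda^{d-1}$.

The following standard facts hold for every $v\in C$ (see \cite[Section 2 and Theorem 4.2]{GKP}).

\begin{enumerate}
\item[(S1)] A torsion free sheaf has a unique \emph{Harder--Narasimhan filtration}, whose successive
quotients are torsion free and semistable with strictly decreasing slopes. Its first nonzero term is the
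\emph{maximal destabilizing subsheaf}. We write $\mu_v^{\max}$ and $\mu_v^{\min}$ for the first and the last
slope.
\item[(S2)] If $\mu_v^{\min}(\cE)>\mu_v^{\max}(\cF)$, then $\Hom(\cE,\cF)=0$.
\item[(S3)] A tensor product of semistable vector bundles is semistable. Consequently,
$\mu_v^{\min}(\cE\otimes\cF)=\mu_v^{\min}(\cE)+\mu_v^{\min}(\cF)$ for vector bundles $\cE$ and $\cF$.
\end{enumerate}

If $\cF\subset\cF'$ are torsion free of the same rank and slope, then $\cF'/\cF$ is supported in
codimension at least two; so $\cF=\cF'$ if $\cF$ is reflexive. In particular, a nonzero map between
stable reflexive sheaves of the same slope is an isomorphism, and the endomorphisms of such a sheaf are
scalars.

For $\lambda\in\Amp(X)$, define
$$\Phi(\lambda)=\sum_{\beta\in R_\Sigma}\frac{\beta}{(\lambda,\beta)} .$$
The Weyl group of the Levi factor of $P$ fixes $\lambda$ and permutes $R_\Sigma$. Hence
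$\Phi(\lambda)\in E$. Since $\Sigma\subset R_\Sigma\subset R^+$, we have $\Phi(\lambda)\in C$.

\begin{lemma}\label{legendre}{\ }
\begin{enumerate}
\item The curve class $\lambda^{d-1}$ is a positive multiple of $\Phi(\lambda)$, and
$\mu_{\Phi(\lambda)}(\Theta_J)=m_J(\lambda)$.
\item The map $\Phi:\Amp(X)\to C$ is a real analytic diffeomorphism, homogeneous of degree $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (1): The leading term of Weyl's dimension formula gives the Borel--Hirzebruch formula
$\lambda^d=c\prod_{\beta\in R_\Sigma}(\lambda,\beta)$, with a constant $c>0$. Differentiating in the
direction $\chi\in E$, we get
$$d\,(\chi\cdot\lambda^{d-1})=\lambda^d\,(\chi,\Phi(\lambda)).$$
This proves the first assertion. The second is the definition of $m_J$.

Proof of (2): Fix $v\in C$ and consider the function
$$h(\lambda)=(v,\lambda)-\sum_{\beta\in R_\Sigma}\log(\lambda,\beta)$$
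on $\Amp(X)$. Its gradient is $v-\Phi(\lambda)$. Its Hessian is the quadratic form
$\chi\mapsto\sum_\beta(\chi,\beta)^2/(\lambda,\beta)^2$, which is positive definite on $E$ because
$\Sigma\subset R_\Sigma$.

There is an $\epsilon>0$ with $(v,\lambda)\geq\epsilon|\lambda|$ on $\Amp(X)$, so $h\to+\infty$ as
$|\lambda|\to\infty$. If $\lambda$ stays bounded and approaches the boundary of the cone, then
$(\lambda,\alpha)\to0$ for some $\alpha\in\Sigma$, and again $h\to+\infty$. Therefore $h$ has exactly
one critical point, which means that $\Phi$ is bijective. The differential of $\Phi$ is minus the
Hessian, so it is invertible everywhere.
\end{proof}

Until Section \ref{final} we work with classes $v\in C$ in place of polarizations.

\section{Subsheaves of homogeneous bundles}\label{homog}

Fix $v\in C$ and a homogeneous bundle $\cE=G\times^PM$. If $\cF\subset\cE$ is a $G$-stable coherent
subsheaf, the open set on which $\cE/\cF$ is locally free is nonempty and $G$-stable, so it is all of
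$X$. Thus $\cF$ is the homogeneous subbundle associated with a $P$-submodule of $M$.

\begin{lemma}\label{HNhom}
The terms of the Harder--Narasimhan filtration of $\cE$ are homogeneous subbundles.
\end{lemma}

\begin{proof}
The group $G$ acts trivially on $\operatorname{Pic}(X)$, so it preserves slopes. By uniqueness, it
preserves the filtration.
\end{proof}

To distinguish stability from semistability, we need the following refinement of the criterion in
\cite{Roh}. Its hypothesis holds for every subquotient of $\mathfrak g/\mathfrak p$. Indeed, $\theta$ is
conjugate to a simple root, hence primitive in the root lattice. If $\beta,\beta'\in R^+$ and
$\beta-\beta'=c\,\theta$ with $c>0$, then $c\geq1$, and $\beta$ would be higher than $\theta$.

\begin{lemma}\label{equalhom}
Assume that no two weights of $M$ differ by a nonzero real multiple of $\theta$, and that $\cE$ is
$v$-semistable of slope $\mu$. Then every saturated subsheaf $\cF\subset\cE$ of slope $\mu$ is a
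homogeneous subbundle.
\end{lemma}

\begin{proof}
Choose a nonzero saturated subsheaf $\cF_0\subset\cF$ of slope $\mu$ and of least rank. It is stable, and
it is reflexive because it is saturated in a vector bundle. It is enough to show that $\cF_0$ is
$G$-stable, for then induction on the rank applies to $\cF/\cF_0\subset\cE/\cF_0$.

Step 1: Choose $g_1=1,g_2,\ldots,g_s\in G$, with $s$ as large as possible, such that the sum
$\cS=\sum_ig_i\cF_0$ is direct. We show that $\cS$ is $G$-stable.

The sheaf $\cS$ is reflexive of slope $\mu$. Its saturation also has slope $\mu$, since $\cE$ is
semistable. Hence $\cS$ is saturated, and $\cE/\cS$ is zero or semistable of slope $\mu$. Let $g\in G$. By
the choice of $s$, the map $g\cF_0\to\cE/\cS$ has a nonzero kernel. As $g\cF_0$ is stable, a nonzero image
would have slope greater than $\mu$, which is impossible. So $\cS$ contains every $g\cF_0$, and it is the
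sum of all of them. In particular, $\cS=G\times^PM'$ for a submodule $M'\subset M$.

Step 2: We show that $G$ acts trivially on the algebra $A=\End(\cS)$.

Since $\cS$ is a direct sum of stable reflexive sheaves of the same slope, $A$ is a product of matrix
algebras. Evaluation at the base point is a $T$-equivariant homomorphism $A\to\End(M')$. Its kernel is
generated by a central idempotent. An idempotent endomorphism of a vector bundle has constant rank, so
this kernel is zero. Hence every weight of $A$ is a difference of two weights of $M$.

The connected group $G$ preserves each simple factor $\End(V)$ of $A$ and acts on it through $PGL(V)$. As
$G$ is simply connected, this action comes from a representation of $G$ on $V$. If the representation is not
trivial, it has a nonzero dominant weight $\nu$, and $(\nu,\theta)>0$. Writing $s_\theta$ for the
reflection in $\theta$, we see that $\nu-s_\theta\nu$ is both a weight of $\End(V)$ and a nonzero multiple
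of $\theta$. This contradicts the hypothesis.

By Step 2, the projection of $\cS$ onto its summand $\cF_0$ commutes with $G$. Hence $\cF_0$ is
$G$-stable.
\end{proof}

\section{Destabilizing subsheaves and relative tangent bundles}

Let $\cF\subset\Theta$ be a homogeneous subbundle. Its fibre is $\mathfrak f/\mathfrak p$ for a
$P$-submodule $\mathfrak f$ of $\mathfrak g$ containing $\mathfrak p$. Since
$[\mathfrak p,\mathfrak f]\subset\mathfrak f$, the Lie bracket induces an alternating map of $P$-modules
$\mathfrak f/\mathfrak p\otimes\mathfrak f/\mathfrak p\to\mathfrak g/\mathfrak f$, and hence a map of
bundles
$$b_\cF:\cF\otimes\cF\longrightarrow\Theta/\cF .$$
It vanishes exactly when $\mathfrak f$ is a Lie subalgebra, that is, when $\cF=\Theta_K$ for some
$K\subset\Sigma$.

We keep $v\in C$ fixed. By \eqref{fano},
\begin{equation}\label{positive}
\mu_v(\Theta/\Theta_J)>0\quad\text{for every }J\subsetneq\Sigma .
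\end{equation}

\begin{lemma}\label{equal}
If $\Theta$ is $v$-semistable, then every saturated subsheaf of $\Theta$ of slope $\mu_v(\Theta)$ is equal
to $\Theta_K$ for some $K\subset\Sigma$.
\end{lemma}

\begin{proof}
Put $\mu=\mu_v(\Theta)>0$, and let $\cF\neq\Theta$ be such a subsheaf. It is homogeneous by Lemma
\ref{equalhom}. Both $\cF$ and $\Theta/\cF$ are semistable of slope $\mu$. By (S3), $\cF\otimes\cF$ is
semistable of slope $2\mu>\mu$. So $b_\cF=0$ by (S2).
\end{proof}

\begin{lemma}\label{relative}
Let $J\subsetneq M\subset\Sigma$ with $\mu_v(\Theta_M/\Theta_J)>0$. Assume that $J=\emptyset$ or
$\mu_v^{\min}(\Theta_J)>0$. Then the maximal destabilizing subsheaf of $\Theta_M/\Theta_J$ is
$\Theta_K/\Theta_J$ for some $K$ with $J\subsetneq K\subset M$.
\end{lemma}

\begin{proof}
By Lemma \ref{HNhom}, this subsheaf is $\cF/\Theta_J$ for a homogeneous subbundle $\cF\subset\Theta_M$.
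We may assume that $\cF\neq\Theta_M$. Let $t$ be the slope of $\cF/\Theta_J$. Then $t>0$ and
$\mu_v^{\max}(\Theta_M/\cF)<t$.

Since $\mathfrak p_M$ and $\mathfrak p_J$ are Lie subalgebras, $b_\cF$ takes values in $\Theta_M/\cF$ and
vanishes on $\Theta_J\otimes\Theta_J$. Its restriction to $\Theta_J\otimes\cF$ therefore factors through
$\Theta_J\otimes(\cF/\Theta_J)$. This bundle is zero or has $\mu_v^{\min}>t$, so the restriction vanishes by
(S2). As $b_\cF$ is alternating, it now factors through $(\cF/\Theta_J)\otimes(\cF/\Theta_J)$, which is
semistable of slope $2t>t$. Hence $b_\cF=0$.
\end{proof}

\begin{corollary}\label{criterion}{\ }
\begin{enumerate}
\item Every term of the Harder--Narasimhan filtration of $\Theta$ is of the form $\Theta_J$, and all
slopes of the filtration are positive.
\item $\Theta$ is $v$-semistable if and only if $\mu_v(\Theta_J)\leq\mu_v(\Theta)$ for every proper tube
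$J$. It is $v$-stable if and only if all these inequalities are strict.
\end{enumerate}
\end{corollary}

\begin{proof}
Proof of (1): Start with $\Theta_\emptyset=0$. Suppose that $\Theta_J\neq\Theta$ is a term and that the slopes
up to this term are positive. By \eqref{positive}, Lemma \ref{relative} applies with $M=\Sigma$. So the
next term is some $\Theta_K$, and $\mu_v(\Theta_K/\Theta_J)\geq\mu_v(\Theta/\Theta_J)>0$.

Proof of (2): The conditions are clearly necessary. By Lemma \ref{roots}(2), the weak (respectively,
strict) inequalities for the proper tubes imply the same inequalities for all nonempty $J\subsetneq\Sigma$.
The weak ones give semistability by (1). The strict ones then give stability by Lemma \ref{equal}.
\end{proof}

\section{The polytope of semistable classes}

We normalize curve classes so that $\Theta$ has slope one. Let $H=\{v\in E:(\kappa,v)=d\}$, an affine space
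of dimension $r-1$. By \eqref{fano}, $H\cap C$ is a bounded open simplex in $H$. Define
$$\cA(X)=\{v\in H:(\kappa_J,v)\leq d_J\text{ for every proper tube }J\}.$$
By Lemma \ref{roots}(2), a point of $\cA(X)$ satisfies $(\kappa_J,v)\leq d_J$ for all $J\subset\Sigma$.

\begin{lemma}\label{compact}
The set $\cA(X)$ is contained in $C$. It is therefore a compact convex polytope, and it consists of the
classes in $H\cap C$ for which $\Theta$ is semistable.
\end{lemma}

\begin{proof}
Let $v\in\cA(X)$, $\alpha\in\Sigma$ and $J=\Sigma\setminus\{\alpha\}$. Then
$(\kappa-\kappa_J,v)\geq d-d_J>0$. By \eqref{fano}, $\kappa-\kappa_J$ is a positive multiple of
$\omega_\alpha$. Hence $v\in C$. The last assertion follows from Corollary \ref{criterion}(2).
\end{proof}

The next lemma amounts to the known stability of $\Theta$ for the anticanonical polarization. We include a
direct proof.

\begin{lemma}\label{interior}
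The class $\Phi(\kappa)$ lies in $H$, and $(\kappa_J,\Phi(\kappa))<d_J$ for every proper tube $J$.
\end{lemma}

\begin{proof}
The equality $(\kappa,\Phi(\kappa))=d$ is immediate. Let $W_J$ be the Weyl group of the Levi factor of
$P_J$. It fixes $\kappa-\kappa_J$ and permutes $R_\Sigma\setminus R_J$. Let $O$ be one of its orbits in this
set. The number $c_O=(\kappa-\kappa_J,\beta)$ is positive and independent of $\beta\in O$. The sum of the
elements of $O$ is fixed by $W_J$, so it is orthogonal to $\kappa_J$. Hence $c_O$ is the mean of the positive
numbers $(\kappa,\beta)$, $\beta\in O$. Comparing arithmetic and harmonic means, we get
$$\sum_{\beta\in O}\frac{c_O}{(\kappa,\beta)}\geq|O|,$$
with equality only if $(\kappa_J,\beta)=0$ for all $\beta\in O$. The weight $\kappa-\kappa_J$ is orthogonal
to $R_J$, so summing over the orbits gives $(\kappa-\kappa_J,\Phi(\kappa))\geq d-d_J$.

Equality would make the nonzero vector $\kappa_J$ orthogonal to $R_\Sigma\setminus R_J$. But the span of this
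set contains every simple root $\alpha$. This is clear if $\alpha\in\Sigma\setminus J$. Otherwise, let $\beta$ be
the sum of the simple roots along a shortest path from $\alpha$ to $\Sigma\setminus J$ in the Dynkin diagram;
both $\beta$ and $\beta-\alpha$ lie in $R_\Sigma\setminus R_J$. So the inequality is strict.
\end{proof}

For $v\in\cA(X)$, let $\cN(v)$ be the set of proper tubes $J$ with $(\kappa_J,v)=d_J$.

\begin{lemma}\label{nested}
For every $v\in\cA(X)$, the set $\cN(v)$ is nested.
\end{lemma}

\begin{proof}
By Lemma \ref{compact}, $\Theta$ is $v$-semistable of slope one. Let $J,K\in\cN(v)$. The subbundles $\Theta_J$
and $\Theta_K$ have slope one, so they are semistable. Their sum is a homogeneous subbundle of $\Theta$, hence
has slope at most one. It is also a quotient of $\Theta_J\oplus\Theta_K$, hence has slope at least one. By Lemma
\ref{equal}, it is equal to some $\Theta_M$. Now apply Lemma \ref{roots}(3).
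\end{proof}

\begin{proposition}\label{polytope}
The polytope $\cA(X)$ is a graph associahedron of $\Gamma$. More precisely, for every nested set $\cN$ the set
$\{v\in\cA(X):\cN(v)=\cN\}$ is the relative interior of a nonempty face of codimension $|\cN|$ in $H$, and these
are all the nonempty faces.
\end{proposition}

\begin{proof}
If $r=1$, then $\cA(X)$ is a point. Let $r\geq2$. By Lemmas \ref{compact} and \ref{interior}, $\cA(X)$ is a
compact polytope of dimension $r-1$.

Let $v$ be a vertex. The equations $(\kappa_J,\cdot)=d_J$ with $J\in\cN(v)$ cut out the point $v$ in $H$, so
there are at least $r-1$ of them. By Lemma \ref{nested} and (N1), there are exactly $r-1$. Thus $\cN(v)$ is a
maximal nested set, and the functions $d_J-(\kappa_J,\cdot)$, $J\in\cN(v)$, are affine coordinates on $H$. Near $v$,
the polytope is the nonnegative orthant in these coordinates. In particular, every subset $\cN$ of $\cN(v)$
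corresponds to a face of codimension $|\cN|$.

It remains to show that every maximal nested set comes from a vertex. Let $\cN'$ be a maximal nested set sharing
exactly $r-2$ elements with $\cN(v)$. The set $\cN'\cap\cN(v)$ corresponds to an edge starting at $v$. As
$\cA(X)$ is compact, this edge has a second vertex $v'$. The maximal nested set $\cN(v')$ contains
$\cN'\cap\cN(v)$ and differs from $\cN(v)$. By (N2), it is $\cN'$. By (N3), repeating this step reaches every
maximal nested set.
\end{proof}

\begin{corollary}\label{JH}
Let $v\in\cA(X)$. For $J\in\cN(v)\cup\{\Sigma\}$, let $J^-$ be the union of the members of $\cN(v)$ which are
strictly contained in $J$. Then the Jordan--H\"older factors of $\Theta$ with respect to $v$ are the bundles
$$\Theta_J/\Theta_{J^-},\qquad J\in\cN(v)\cup\{\Sigma\}.$$
\end{corollary}

\begin{proof}
By Lemma \ref{equal} and Lemma \ref{roots}(2), the saturated subsheaves of slope one are the $\Theta_K$ such that
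every component of $K$ belongs to $\cN(v)\cup\{\Sigma\}$. The components of a union of pairwise compatible
tubes are its maximal members. Since $J$ is connected, this gives $J^-\neq J$. It also shows that
$\Theta_J/\Theta_{J^-}$ is semistable of slope one. If $K\subsetneq J$ has all its components in $\cN(v)$, then
$K\subset J^-$. Hence $\Theta_J/\Theta_{J^-}$ is stable.

List $\cN(v)\cup\{\Sigma\}$ as $J_1,\ldots,J_s$ in order of increasing size. The subbundles
$\Theta_{J_1\cup\cdots\cup J_i}$ filter $\Theta$, and by Lemma \ref{roots}(2) the $i$-th quotient is
$\Theta_{J_i}/\Theta_{J_i^-}$.
\end{proof}

\section{The Harder--Narasimhan strata}

Let $J\subsetneq M\subset\Sigma$. Let $D_1,\ldots,D_c$ be the connected components of the Dynkin diagram of
$S_P\cup M$ which meet $M\setminus J$. Marking the vertices of $D_j\cap(M\setminus J)$ in $D_j$ defines a flag
variety $X_j$ of a simple group, and
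$$P_M/P_J\simeq X_1\times\cdots\times X_c .$$
We write $c(J,M)=c$, and we apply the previous sections to each $X_j$, with the restriction of our scalar product.

Let $E_{J,M}$ be the orthogonal complement of the span of $S_P\cup J$ in the span of $S_P\cup M$. It is the
orthogonal sum of the spaces $E$ attached to the $X_j$. Set
$$\cA_{J,M}=\cA(X_1)\times\cdots\times\cA(X_c)\subset E_{J,M}.$$
By Proposition \ref{polytope}, this is a nonempty polytope of dimension $|M\setminus J|-c(J,M)$.

For $J\subset K\subset M$, the set $R_K\setminus R_J$ is the disjoint union over $j$ of the sets of roots attached to
$X_j$ and its marked subset $D_j\cap(K\setminus J)$. Hence $\kappa_K-\kappa_J\in E_{J,M}$, and a vector $u\in E_{J,M}$
lies in $\cA_{J,M}$ if and only if
\begin{equation}\label{product}
(\kappa_K-\kappa_J,u)\leq d_K-d_J\ \text{ for all }J\subset K\subset M,\ \text{ with equality for }K=M.
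\end{equation}
Here the equality for $K=M$, together with the inequalities, forces the normalizing equality on each factor.

\begin{proposition}\label{strata}
Let $\emptyset=J_0\subsetneq J_1\subsetneq\cdots\subsetneq J_s=\Sigma$. The set of $v\in C$ for which
$$0=\Theta_{J_0}\subset\Theta_{J_1}\subset\cdots\subset\Theta_{J_s}=\Theta$$
is the Harder--Narasimhan filtration of $\Theta$ is
\begin{equation}\label{stratum}
\Big\{\sum_{i=1}^st_iu_i:\ u_i\in\cA_{J_{i-1},J_i},\ t_1>\cdots>t_s>0\Big\},
\end{equation}
and the $t_i$ are the slopes of the filtration. This set is nonempty, of dimension
$r-\sum_i(c(J_{i-1},J_i)-1)$.
\end{proposition}

\begin{proof}
The space $E$ is the orthogonal sum of the $E_{J_{i-1},J_i}$. Write $v=\sum_iv_i$ accordingly. For
$J_{i-1}\subset K\subset J_i$, the degree of $\Theta_K/\Theta_{J_{i-1}}$ is $(\kappa_K-\kappa_{J_{i-1}},v_i)$.

Suppose that the given filtration is the Harder--Narasimhan filtration for $v$, with slopes $t_i$. These are
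decreasing, and positive by Corollary \ref{criterion}(1). Since $\Theta_{J_i}/\Theta_{J_{i-1}}$ is semistable,
$v_i/t_i$ satisfies \eqref{product}. So $v$ belongs to \eqref{stratum}.

Conversely, let $v=\sum_it_iu_i$ belong to \eqref{stratum}. By Lemmas \ref{compact} and \ref{legendre}(2) for the
factors of $P_{J_i}/P_{J_{i-1}}$, the vector $u_i$ is a combination of all the roots in $R_{J_i}\setminus R_{J_{i-1}}$
with positive coefficients. Thus $v$ is a combination of all the roots in $R_\Sigma$ with positive coefficients, and
$v\in C$. The bundle $\Theta_{J_i}/\Theta_{J_{i-1}}$ has slope $t_i$. We show by induction on $i$ that it is semistable.
If $i>1$, the induction hypothesis gives $\mu_v^{\min}(\Theta_{J_{i-1}})=t_{i-1}>0$. So for every $i$, Lemma
\ref{relative} shows that the maximal destabilizing subsheaf of $\Theta_{J_i}/\Theta_{J_{i-1}}$ is some
$\Theta_K/\Theta_{J_{i-1}}$. By \eqref{product}, its slope is at most $t_i$. This proves semistability.

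Finally, $v$ determines the $t_i$ and the $u_i$, which gives the dimension.
\end{proof}

\section{Polarizations for which the tangent bundle is stable}\label{final}

We now return to the ample cone. By Lemma \ref{legendre}, the map
$$\Psi:\Amp(X)/\mathbb R_{>0}\longrightarrow H\cap C,\qquad
\Psi(\lambda)=\frac1{m_\Sigma(\lambda)}\sum_{\beta\in R_\Sigma}\frac{\beta}{(\lambda,\beta)},$$
is a real analytic diffeomorphism onto an open simplex.

\begin{theorem}\label{main}
Let $X=G/P$, and let $\lambda$ range over $\Amp(X)$.
\begin{enumerate}
\item $\Theta$ is $\lambda$-stable (respectively, $\lambda$-semistable) if and only if $m_J(\lambda)<m_\Sigma(\lambda)$
(respectively, $m_J(\lambda)\leq m_\Sigma(\lambda)$) for every proper tube $J$. For each proper tube $J$, there is an
ample line bundle with $m_J>m_\Sigma$ which satisfies all the other strict inequalities.
\item $\Psi$ maps the semistable polarizations onto $\cA(X)$, which is a graph associahedron of $\Gamma$, and the
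stable polarizations onto its interior.
\item If $\Psi(\lambda)$ lies in the relative interior of the face attached to a nested set $\cN$, then the
Jordan--H\"older factors of $\Theta$ are the $|\cN|+1$ bundles $\Theta_J/\Theta_{J^-}$, $J\in\cN\cup\{\Sigma\}$.
\item The Harder--Narasimhan filtration of $\Theta$ is $(\Theta_{J_i})_i$ for a chain
$\emptyset=J_0\subsetneq\cdots\subsetneq J_s=\Sigma$. Every chain occurs, namely for those $\lambda$ such that
$\Phi(\lambda)$ lies in \eqref{stratum}. These $\lambda$ form a set with nonempty interior if and only if
$c(J_{i-1},J_i)=1$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{legendre}(1), slopes with respect to $\lambda$, $\Phi(\lambda)$ and $\Psi(\lambda)$ are proportional, with
positive factors.

Proof of (1): The criterion is Corollary \ref{criterion}(2). Let $J$ be a proper tube. By Proposition \ref{polytope}, there
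is a $v\in\cA(X)\subset C$ with $\cN(v)=\{J\}$. Near $v$ there is a nonempty open subset of $H\cap C$ on which
$(\kappa_J,\cdot)>d_J$ while the other inequalities hold strictly. Its preimage in $\Amp(X)$ is an open cone, so it
contains an integral weight.

Proof of (2): Combine (1), Lemma \ref{compact} and Proposition \ref{polytope}.

Proof of (3): This is Corollary \ref{JH}.

Proof of (4): Combine Corollary \ref{criterion}(1), Proposition \ref{strata} and Lemma \ref{legendre}(2).
\end{proof}

\begin{corollary}{\ }
\begin{enumerate}
\item The polarizations for which $\Theta$ is stable form a contractible open cone. Its closure in $E\setminus\{0\}$ lies
in $\Amp(X)$ and is the cone of polarizations for which $\Theta$ is semistable. In particular, $\Theta$ is semistable for
every ample line bundle if and only if $r=1$.
\item Let $\omega$ be a K\"ahler form on $X$, of class $\lambda$. Then $\Theta$ has a Hermite--Einstein metric with respect
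to $\omega$ if and only if $m_J(\lambda)<m_\Sigma(\lambda)$ for every proper tube $J$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proof of (1): The first two assertions hold because $\cA(X)$ is a compact convex subset of $H\cap C$ with nonempty
interior. Proper tubes exist exactly when $r\geq2$, so the last one follows from Theorem \ref{main}(1).

Proof of (2): Such a metric exists if and only if $\Theta$ is a direct sum of $\lambda$-stable bundles of the same slope (see
\cite{Kob} and \cite{UY}). By Lemma \ref{equal}, each summand is then some $\Theta_J$. One of these sets $J$ satisfies
$\theta\in R_J$, which forces $J=\Sigma$. So there is only one summand.
\end{proof}

The criterion also holds in almost all characteristics. Let $e\in\{1,2,3\}$ be the largest multiplicity of an edge in the
Dynkin diagram, with $e=1$ in type $A_1$.

\begin{corollary}\label{charp}
Let $k$ be an algebraically closed field of characteristic $p>e$, and let $X_k=G_k/P_k$ be the corresponding flag variety,
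with $P_k$ reduced. For an ample line bundle $\lambda$, the tangent bundle of $X_k$ is $\lambda$-stable (respectively,
$\lambda$-semistable) if and only if the strict (respectively, weak) inequalities of Theorem \ref{main}(1) hold. The same
is true of each of its Frobenius pull-backs.
\end{corollary}

\begin{proof}
Section \ref{homog} does not use (S3), and its proofs are valid over $k$ for an ample line bundle. The hypothesis on
weights in Lemma \ref{equalhom} is preserved when the weights are multiplied by a power of $p$. So for the tangent bundle and
its Frobenius pull-backs, stability and semistability can be tested on homogeneous subbundles. In each case these
correspond to the $P_k(k)$-stable subspaces of $\mathfrak g_k/\mathfrak p_k$.

Such a subspace is spanned by the root vectors of a subset $I\subset R_\Sigma$. The Chevalley structure constants for pairs of
roots whose sum is a root lie in $\{\pm1,\ldots,\pm e\}$, so they are nonzero in $k$. Therefore $I$ has the following property:
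if $\beta\in I$, $\gamma$ is a root of $P$ and $\beta+\gamma\in R_\Sigma$, then $\beta+\gamma\in I$. Conversely, this property gives
stability under the root subgroups of $P_k$, because each root string meets $R_\Sigma$ in an unbroken segment. Hence the same
sets $I$ occur over $k$ and over $\mathbb C$. Intersection numbers of line bundles do not depend on the field, and a Frobenius
pull-back multiplies all slopes by $p$. The result now follows from Theorem \ref{main}(1).
\end{proof}

\medskip
\noindent{\bf Examples:} We number the simple roots as in Bourbaki.

\begin{enumerate}
\item Let $X$ be the point--hyperplane incidence variety of $\mathbb P^n$, $n\geq2$, and let $\lambda=a\omega_1+b\omega_n$. With
roots of squared length two,
$$m_{\{\alpha_1\}}=\frac na-\frac1b+\frac1{a+b},\qquad m_{\{\alpha_n\}}=\frac nb-\frac1a+\frac1{a+b},$$
and $m_\Sigma=\frac n{2n-1}(m_{\{\alpha_1\}}+m_{\{\alpha_n\}})$. So $\Theta$ is stable exactly when $t_n^{-1}<b/a<t_n$, where
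$t_n=(1+\sqrt{4n^2+4n-3})/2n$. This is the case treated in \cite{Bor}.

\item Let $X=SL_4/B$, and put $x_i=(\alpha_i,v)$. Then $\cA(X)$ is defined in the plane $3x_1+4x_2+3x_3=6$ by
$$x_1,x_2,x_3\leq1,\qquad x_1+x_2\leq\tfrac32,\qquad x_2+x_3\leq\tfrac32 .$$
It is the pentagon with vertices $(1,0,1)$, $(1,\frac12,\frac13)$, $(\frac12,1,\frac16)$, $(\frac16,1,\frac12)$ and
$(\frac13,\frac12,1)$.

\item For any flag variety of type $A$, the graph $\Gamma$ is a path. The semistable region has $\binom{r+1}2-1$ walls and
$\frac1{r+1}\binom{2r}r$ corners. The Levi factor of $P$ has $r+1$ diagonal blocks, and a step with $c(J_{i-1},J_i)=1$ merges one
run of consecutive blocks. The number $a_q$ of ways to reduce $q$ blocks to one by such steps satisfies $a_1=1$ and
$a_q=\sum_{j<q}ja_j$. Hence exactly $(r+1)!/2$ Harder--Narasimhan filtrations, including the trivial one, occur on open subsets of
$\Amp(X)$.

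\item In type $D_4$ with the three outer vertices marked, $\Gamma$ is a triangle and $\cA(X)$ is a hexagon. For the full flag
variety of type $E_8$, the semistable region has $43$ walls.
\end{enumerate}

\medskip
\noindent{\bf Remark:} If $p\leq e$, some structure constants vanish and the tangent bundle can have more homogeneous subbundles.
Corollary \ref{charp} does not cover these characteristics.

\begin{thebibliography}{99}

\bibitem{AB} H. Azad and I. Biswas, \emph{A note on the tangent bundle of $G/P$}, Proc. Indian Acad. Sci. Math. Sci.
120 (2010), 69--71.

\bibitem{BCM} I. Biswas, P.-E. Chaput and C. Mourougane, \emph{Stability of the tangent bundle of $G/P$ in positive
characteristics}, arXiv:1507.03026.

\bibitem{Bor} A. Boralevi, \emph{On simplicity and stability of tangent bundles of rational homogeneous varieties},
arXiv:0901.2350.

\bibitem{CD} M. Carr and S. L. Devadoss, \emph{Coxeter complexes and graph-associahedra}, Topology Appl. 153 (2006),
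2155--2168.

\bibitem{Cor} E. M. Correa, \emph{Deformed Hermitian Yang--Mills equation on rational homogeneous varieties},
arXiv:2304.02105.

\bibitem{GKP} D. Greb, S. Kebekus and T. Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not.
(2016), no. 2, 536--570.

\bibitem{GT} D. Greb and M. Toma, \emph{Compact moduli spaces for slope-semistable sheaves}, Algebr. Geom. 4 (2017), 40--78.

\bibitem{HNS} M. Hering, B. Nill and H. S\"u\ss, \emph{Stability of tangent bundles on smooth toric Picard-rank-2 varieties
and surfaces}, arXiv:1910.08848.

\bibitem{Jan} J. C. Jantzen, \emph{Representations of Algebraic Groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{Kan} A. Kanemitsu, \emph{Fano manifolds and stability of tangent bundles}, J. Reine Angew. Math. 774 (2021),
163--183.

\bibitem{Kob} S. Kobayashi, \emph{Differential Geometry of Complex Vector Bundles}, Princeton Univ. Press, 1987.

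\bibitem{Miy} Y. Miyaoka, \emph{Deformations of a morphism along a foliation and applications}, in Algebraic Geometry,
Bowdoin 1985, Proc. Sympos. Pure Math. 46, Part 1, Amer. Math. Soc., 1987, 245--268.

\bibitem{Pos} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), no. 6, 1026--1106.

\bibitem{Ram} S. Ramanan, \emph{Holomorphic vector bundles on homogeneous spaces}, Topology 5 (1966), 159--177.

\bibitem{Roh} R. F. Rohmfeld, \emph{Stability of homogeneous vector bundles on $\mathbb{CP}_n$}, Geom. Dedicata 38 (1991),
159--166.

\bibitem{Ste} A. Steffens, \emph{On the stability of the tangent bundle of Fano manifolds}, Math. Ann. 304 (1996), 635--643.

\bibitem{UY} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian--Yang--Mills connections in stable vector
bundles}, Comm. Pure Appl. Math. 39 (1986), S257--S293.

\bibitem{Ume} H. Umemura, \emph{On a theorem of Ramanan}, Nagoya Math. J. 69 (1978), 131--138.

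\end{thebibliography}

\end{document}
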